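\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\W}{\mathbf W}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pair}[2]{\langle\cL #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\allowdisplaybreaks

\begin{document}
\title[Coron's problem for the fractional $p$-Laplacian]{A non-concentration principle for the fractional $p$-Laplacian and application to Coron's problem}
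\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that low-energy stationary solutions of critical fractional $p$-Laplace equations cannot concentrate, without classifying the limit profiles. As an application, we solve Coron's problem for the fractional $p$-Laplacian for all $s\in(0,1)$ and $1<p<N/s$. When $p(N+sp)\le 2N$, we find a positive solution in every smooth bounded domain that is not contractible.
\end{abstract}
\maketitle

\section{Introduction}

Equations driven by the fractional $p$-Laplacian combine long-range interaction with nonlinear diffusion, and their regularity theory and variational theory have grown quickly (see e.g., \cite{DKP2,IMS,KMS,MPSY}). At critical growth, solvability is expected to depend on the shape of the domain. The model problem is
\begin{equation}\label{eq}
\cL u=u^{q-1},\ \ u>0\ \ \text{in }\Omega,\qquad u=0\ \ \text{in }\R^N\setminus\Omega,
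\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge2$, $s\in(0,1)$, $1<p<N/s$, $q:=\frac{Np}{N-sp}$, and
\begin{equation}\label{L}
\cL u(x):=2\lim_{\e\searrow0}\int_{\{|y-x|\ge\e\}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\dd y.
\end{equation}

For the Laplacian, Coron \cite{Co} found a solution when $\Omega$ has a small hole, and Bahri and Coron \cite{BC} found one whenever $\Omega$ has nontrivial reduced $\mathbb Z_2$-homology. Brezis \cite{Br} asked whether it is enough that $\Omega$ is not contractible; to our knowledge this is still open. Coron's theorem was extended to the $p$-Laplacian by Mercuri, Sciunzi and Squassina \cite{MSS}, and to the fractional Laplacian ($p=2$) by Secchi, Shioji and Squassina \cite{SSS}. These proofs rest on two Liouville theorems: positive entire solutions are Sobolev optimizers, and a half-space carries no positive solution. We know of no proof of either statement for general $s$ and $p$. The global compactness theorem of \cite{BSY} takes nonexistence in a half-space as a hypothesis, and even the Pohozaev identity in bounded domains was obtained only recently, for $s>\frac12-\frac1p$, by Ortega \cite{Or}. As far as we know, Coron's problem for \eqref{eq} has remained open for $p\ne2$.

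Our starting point is the idea on which Ho and Kim \cite{HK} built their concentration-compactness principles (CCPs) for variable exponents; see \cite{Li,BSS} for constant exponents. The nonlocal error made by a cut-off function disappears when the cut-off shrinks to a point or moves to infinity. Hence each portion of mass that escapes obeys the Sobolev inequality on its own, and the equation bounds it from below, whatever its profile may be. We show that this lower bound can take the place of the classification.

Unknown entire solutions could destroy the Palais--Smale condition at any level, so we do not try to verify that condition. We show instead that the energy can be decreased without letting concentrated functions spread out again. The only obstructions are concentrated solutions of an equation with an absorption term that are also stationary under domain variations. Our first aim is to find the sign of a nonlocal Pohozaev quantity for Green functions of $\cL$ (Theorem~\ref{T.green}). Our second aim is to use this sign to exclude the obstructions (Theorems~\ref{T.nc} and \ref{T.half}). This use of the Green function is modelled on the blow-up analysis for the Laplacian in \cite{Han,Rey}.

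As an application, we solve Coron's problem for \eqref{eq} in the whole range of $s$ and $p$ (Theorem~\ref{T.coron}). We also answer the question of Brezis for \eqref{eq} affirmatively when $p(N+sp)\le2N$ (Theorem~\ref{T.brezis}). In that range the cores of two bubbles attract each other directly through the kernel, and this effect outweighs the influence of the boundary. We leave open the case of general noncontractible domains when $p(N+sp)>2N$.

Section~\ref{S.pre} collects notation, known results and the CCPs. Section~\ref{S.green} treats Green functions, and Section~\ref{S.nc} proves the non-concentration principle. The existence theorems are stated and proved in Section~\ref{S.app}. The Appendix contains a decay estimate.

\section{Fractional Sobolev spaces and the fractional $p$-Laplacian}\label{S.pre}

Set
\[
a:=\frac{N-sp}{p}=\frac Nq,\qquad b:=\frac{N-sp}{p-1},\qquad j(t):=|t|^{p-2}t .
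\]
Since $b(q-1)=N+\frac{sp}{p-1}$, we can fix $r$ with
\begin{equation}\label{r}
p<1+N/b<r<q .
\end{equation}
We write $B_\rho:=B_\rho(0)$ and $\|\cdot\|_\sigma$ for the norm of $L^\sigma(\R^N)$. Unmarked integrals are over $\R^N$ or $\R^{2N}$, and $c,C$ are positive constants that may change from line to line. We fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$. Put
\[
Du(x,y):=\frac{u(x)-u(y)}{|x-y|^{N/p+s}},\qquad [u]^p:=\iint|Du|^p,\qquad \pair{u}{\phi}:=\iint j(Du)D\phi .
\]
The relation $\cL u=f$ (or $\le f$, $\ge f$) in an open set is understood against nonnegative smooth test functions with compact support in that set.

The space $\cD:=\{u\in L^q(\R^N):[u]<\infty\}$ is uniformly convex. A bounded sequence in $\cD$ has a subsequence converging weakly, a.e., and in $L^\sigma_{\rm loc}$ for $\sigma<q$. Along it, $j(Du_n)\rightharpoonup j(Du)$ in $L^{p'}(\R^{2N})$. We call $\cO$ \emph{admissible} if it is a smooth bounded domain, a half-space, or $\R^N$. Then $C_c^\infty(\cO)$ is dense in
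\[
E(\cO):=\{u\in\cD:\ u=0\text{ a.e. outside }\cO\},
\]
and nonnegative functions have nonnegative approximations (see \cite{DPV,FSV}). We write $\cO_n\to\cO$ if each compact subset of $\cO$ lies in $\cO_n$, and each compact subset of $\R^N\setminus\overline\cO$ lies outside $\cO_n$, for large $n$.

Let $S:=\inf_{\cD\setminus\{0\}}[u]^p/\|u\|_q^p$ and $\Sigma:=S^{N/(sp)}$. Then
\begin{equation}\label{mass}
v\in\cD\setminus\{0\},\quad [v]^p\le\|v\|_q^q\quad\Longrightarrow\quad\|v\|_q^q\ge\Sigma .
\end{equation}
We will use the following known results.

\begin{proposition}[\cite{BMS}]\label{P.U}
The constant $S$ is attained by a radially nonincreasing function $U$ with $\|U\|_q=1$ and $c(1+|x|)^{-b}\le U\le C(1+|x|)^{-b}$. The function $\Gamma(x):=|x|^{-b}$ satisfies $\cL\Gamma=0$ in $\R^N\setminus\{0\}$.
\end{proposition}

\begin{proposition}[\cite{DKP1,DKP2,KKP,KKL}]\label{P.reg}
Let $A$ be a domain. Let $w\in W^{s,p}_{\rm loc}(A)$ satisfy $\int|w|^{p-1}(1+|x|)^{-N-sp}\dd x<\infty$ and $\cL w=0$ in $A$.
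\begin{itemize}
\item[(i)] The function $w$ is locally H\"older continuous in $A$, with estimates controlled by local bounds for $w$ and by the above integral. If $w\ge0$ in $\R^N$ and $w$ vanishes at a point of $A$, then $w=0$ in $A$.
\item[(ii)] Let $\phi\in C^2$ touch $w$ from above (below) at $x_0$ in $B_\rho(x_0)\subset A$, with $\nabla\phi(x_0)\ne0$. Let $\phi_\rho$ equal $\phi$ in this ball and $w$ outside it. Then $\cL\phi_\rho(x_0)\le0$ ($\ge0$) in the sense of \eqref{L}.
\end{itemize}
\end{proposition}

\begin{proposition}[\cite{DQ,IMP}]\label{P.hopf}
Let $A$ be a smooth bounded domain, $K\ge0$, and $0\le f\in L^\infty(A)$ with $f\not\equiv0$. If $0\le v\in\cD\cap L^\infty$ and $\cL v+Kv^{p-1}\ge f$ in $A$, then $v\ge c\dist(\cdot,\R^N\setminus A)^s$.
\end{proposition}

Here the Hopf lemma is applied to the solution $w\in E(A)$ of $\cL w+Kj(w)=f$. It satisfies $0\le w\le v$ by comparison, and it is continuous by \cite{IMS}.

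\begin{proposition}[{\cite[Section 5]{KLL}; see also \cite{KMS}}]\label{P.wolff}
Let $\cO$ be admissible and $0\le f\in L^{q'}(\R^N)$. If $w\in E(\cO)$ and $\cL w\le f$ in $\cO$, then a.e.
\[
w\le C(N,s,p)\,\W f,\qquad \W f(x):=\int_0^\infty\Big(t^{sp-N}\int_{B_t(x)}f\Big)^{\frac1{p-1}}\frac{\dd t}{t}.
\]
\end{proposition}

Indeed, $w\le z$ by comparison, where $0\le z\in\cD$ solves $\cL z=f$ in $\R^N$. The cited estimate bounds $z(x)$ by the truncated Wolff potential, the infimum of $z$ on a ball centered at $x$, and the nonlocal tail. As $z\in L^q$, the last two terms vanish when the radius tends to infinity.

We need the CCPs of \cite[Theorems 4.1 and 4.2]{HK} in the homogeneous space, where they read as follows.

\begin{proposition}[{\cite[Theorem 1.1]{BSS}}]\label{P.ccp}
Let $v_n\rightharpoonup v$ in $\cD$. Along a subsequence,
\[
\int|Dv_n(\cdot,y)|^p\dd y\overset{*}{\rightharpoonup}\mu,\qquad |v_n|^q\overset{*}{\rightharpoonup}|v|^q+\sum_{i\in I}\nu_i\delta_{x_i},\qquad \|v_n\|_q^q\to\|v\|_q^q+\sum_{i\in I}\nu_i+\nu_\infty ,
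\]
where $I$ is at most countable, $\nu_i>0$, $S\nu_i^{p/q}\le\mu(\{x_i\})$ and $S\nu_\infty^{p/q}\le\mu_\infty$. Here
\[
\nu_\infty:=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}|v_n|^q,\qquad \mu_\infty:=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}\int|Dv_n|^p .
\]
\end{proposition}

The next lemma is the cut-off argument of \cite[Lemmas 4.4, 4.5 and 5.3]{HK}.

\begin{lemma}\label{L.quant}
In Proposition~\ref{P.ccp}, assume that $\pair{v_n}{\phi v_n}\le\int\phi|v_n|^q+o(1)$ for every smooth $\phi\ge0$ that is constant outside a compact set. Then $\nu_i\ge\Sigma$ for all $i\in I$, and either $\nu_\infty=0$ or $\nu_\infty\ge\Sigma$.
\end{lemma}

\begin{proof}
Fix $x_0$ and set $\psi_\rho:=\psi((\cdot-x_0)/\rho)$ and $\Psi_\rho(y):=\int|D\psi_\rho(x,y)|^p\dd x$. Then $\Psi_\rho(y)\le C\rho^{-sp}(1+|y-x_0|/\rho)^{-N-sp}$. So $\Psi_\rho\rightharpoonup0$ in $L^{N/(sp)}$, both as $\rho\to0$ and as $\rho\to\infty$. Since $|v_n|^p\rightharpoonup|v|^p$ in the dual space $L^{q/p}$, in both cases
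\[
\lim_\rho\lim_{n\to\infty}\iint|v_n(y)|^p|D\psi_\rho|^p=0 .
\]
Now $\pair{v_n}{\phi v_n}=\iint\phi(x)|Dv_n|^p+\iint j(Dv_n)v_n(y)D\phi$. Take $\phi=\psi_\rho$ with $x_0=x_i$ and $\rho\to0$, and then $\phi=1-\psi_\rho$ with $\rho\to\infty$. H\"older's inequality gives $\mu(\{x_i\})\le\nu_i$ and $\mu_\infty\le\nu_\infty$. The claim follows from Proposition~\ref{P.ccp}.
\end{proof}

Finally, we recall domain variations (cf.\ \cite{DFW} for $p=2$). Let $X$ be a smooth vector field with bounded gradient, let $|\tau|\|\nabla X\|_\infty\le\frac12$, and let $\Phi:=\id+\tau X$. This is a diffeomorphism of $\R^N$, and for $u\in\cD$,
\begin{equation}\label{change}
[u\circ\Phi^{-1}]^p=\iint|Du|^p\,\frac{|x-y|^{N+sp}}{|\Phi(x)-\Phi(y)|^{N+sp}}\det\nabla\Phi(x)\det\nabla\Phi(y).
\end{equation}
Hence
\begin{equation}\label{taylor}
\tfrac1p[u\circ\Phi^{-1}]^p=\tfrac1p[u]^p+\tau Q_X(u)+O\big(\tau^2\|\nabla X\|_\infty^2[u]^p\big),
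\end{equation}
where $Q_X(u):=\frac1p\iint|Du|^p\,\Theta_X$ and
\[
\Theta_X(x,y):=\Div X(x)+\Div X(y)-(N+sp)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
Note that $|\Theta_X|\le C\|\nabla X\|_\infty$ and $Q_{\id}(u)=a[u]^p$.

\section{The Green functions of $\cL$}\label{S.green}

Let $Y(x):=(1-\psi(4x))x$, so that $Y=0$ in $B_{1/4}$ and $Y(x)=x$ outside $B_{1/2}$. For $t>0$ put $Y_t:=tY(\cdot/t)$ and $\cS_tw:=t^bw(t\,\cdot)$. A change of variables gives
\begin{equation}\label{scale}
[\cS_tw]^p=t^b[w]^p,\qquad Q_Y(\cS_tw)=t^bQ_{Y_t}(w),\qquad \cL(\cS_tw)=t^N(\cL w)(t\,\cdot).
\end{equation}
Our first main result requires no star-shapedness.

\begin{theorem}\label{T.green}
Let $\cO_n,\cO\supset B_1$ be admissible, with $\cO_n\to\cO\ne\R^N$. Let $w_n\in E(\cO_n)$ and $h_n\in L^1\cap L^\infty$ satisfy the following conditions for some $C_0,m>0$.
\begin{itemize}
\item[$(\mathcal G_1)$] $\cL w_n=h_n$ in $\cO_n$, and $0\le w_n\le C_0\Gamma$.
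\item[$(\mathcal G_2)$] $\|h_n\|_1\le C_0$, $\int h_n\to m$, and $\int_{B_\rho^c}|h_n|\to0$ for every $\rho>0$.
\end{itemize}
Then $Q_Y(w_n)$ converges to a negative number.
\end{theorem}

Let $\cK(C_0)$ be the set of measurable $w$ such that
\[
0\le w\le C_0\Gamma,\qquad [\min\{w,\ell\}]^p\le C_0\ell\quad\text{for all }\ell>0 .
\]
This set is invariant under $\cS_t$. For $w\in\cK(C_0)$, the function $Dw$ is bounded in $L^p(\Pi_\rho)$, uniformly in $w$, where $\Pi_\rho:=B_\rho^c\times B_\rho^c$. Moreover, for $x\in B_\rho$ and $y\in B_{2\rho}^c$,
\begin{equation}\label{dom}
\frac{|w(x)-w(y)|^{p-1}+\big||w(x)-w(y)|^p-w(x)^p\big|}{|x-y|^{N+sp}}\le C(\rho,C_0)\,|x|^{sp-N}|y|^{-N-sp},
\end{equation}
and the right-hand side is integrable on that set. We draw three consequences.

First, $\pair w\phi$ converges absolutely when $\phi\in C_c^\infty(\R^N)$ is constant near $0$. Also $|\pair w\phi|\le C(\rho,C_0)[\phi]$ when $\phi\in\cD$ vanishes in $B_{2\rho}$.

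Second, by a diagonal argument, each sequence in $\cK(C_0)$ has a subsequence converging a.e.\ to some $w\in\cK(C_0)$. Weak convergence on $\Pi_\rho$ and \eqref{dom} show that along it
\begin{equation}\label{pass}
\pair{w_n}\phi\to\pair w\phi\quad\text{for all }\phi\in C_c^\infty(\R^N)\text{ constant near }0 .
\end{equation}

Third, $Q_Y$ extends to $\cK(C_0)$. For $x\in B_{1/8}$ we have
\[
\Theta_Y(x,y)|x-y|^{-N-sp}=\Div_y\big(Y(y)|x-y|^{-N-sp}\big),
\]
which vanishes for $y\in B_{1/4}$ and has zero integral in $y$. So for $0\le w\in\cD$,
\begin{equation}\label{Qren}
pQ_Y(w)=\iint_{\Pi_{1/8}}|Dw|^p\Theta_Y+2\int_{B_{1/8}}\int_{B_{1/4}^c}\frac{|w(x)-w(y)|^p-w(x)^p}{|x-y|^{N+sp}}\,\Theta_Y\dd y\dd x .
\end{equation}
We take \eqref{Qren} as the definition of $Q_Y$ on $\cK(C_0)$.

We call $G$ a \emph{Green function of $\cO$ with mass $m>0$} if $G\in\cK(C_0)$ for some $C_0$, $G=0$ a.e.\ outside $\cO$, and $\pair G\phi=m\phi(0)$ for all $\phi\in C_c^\infty(\cO)$ that are constant near $0$. By density,
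\begin{equation}\label{harm}
\pair G\phi=0\quad\text{for all }\phi\in E(\cO)\text{ vanishing near }0 .
\end{equation}
The following lemma adapts the scaling argument of Kichenassamy and V\'eron \cite{KV}.

\begin{lemma}\label{L.uniq}
An admissible $\cO\supset B_1$ has at most one Green function $G$ with mass $m$. Moreover, $G(x)/\Gamma(x)$ tends as $x\to0$ to a positive number depending only on $m,N,s,p$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P.reg}, $G$ is continuous in $\cO\setminus\{0\}$. Let $M$ be the upper limit of $G/\Gamma$ at $0$, attained along $y_n\to0$ with $y_n/|y_n|\to z$. By Proposition~\ref{P.reg}(i) and \eqref{pass}, a subsequence of $\cS_{|y_n|}G$ converges locally uniformly in $\R^N\setminus\{0\}$ to a Green function $G_\infty$ of $\R^N$ with mass $m$. We have $G_\infty\le M\Gamma$, with equality at $z$. Since $G_\infty\not\equiv0$, Proposition~\ref{P.reg}(i) gives $M=G_\infty(z)>0$.

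Proposition~\ref{P.reg}(ii) with $w=\phi=M\Gamma$ gives $\cL(M\Gamma)(z)=0$. Apply it again with $w=G_\infty$ and $\phi=M\Gamma$, and subtract. For small $\rho$ we obtain
\[
\int_{B_\rho(z)^c}\frac{j(M-G_\infty(y))-j(M-M\Gamma(y))}{|z-y|^{N+sp}}\dd y\le0 .
\]
The integrand is nonnegative, so $G_\infty=M\Gamma$. Thus $m=M^{p-1}\pair\Gamma\psi$. The same argument with reversed inequalities gives this formula for the lower limit. So the limit exists and is as claimed.

Let $G_1,G_2$ be Green functions with mass $m$, and let $t>1$. Then $\phi:=(G_1-tG_2)_+$ vanishes near $0$ and belongs to $E(\cO)$. By \eqref{harm},
\[
\iint\big(j(DG_1)-j(tDG_2)\big)D\phi=0 .
\]
The integrand is positive wherever $D\phi\ne0$, so $\phi=0$. Letting $t\searrow1$ gives $G_1\le G_2$, and equality follows by symmetry.
\end{proof}

\begin{lemma}\label{L.conv}
Under the assumptions of Theorem~\ref{T.green}, $\cO$ has a Green function $G$ with mass $m$. Every subsequence of $\{w_n\}$ has a further subsequence converging to $G$ a.e., and $Q_Y(w_n)\to Q_Y(G)$.
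\end{lemma}

\begin{proof}
We have $[\min\{w_n,\ell\}]^p\le\pair{w_n}{\min\{w_n,\ell\}}\le C_0\ell$, so $w_n\in\cK(C_0)$. By \eqref{pass} and $(\mathcal G_2)$, every a.e.\ limit of a subsequence is a Green function of $\cO$ with mass $m$. In view of Lemma~\ref{L.uniq}, we may assume that $w_n\to G$ a.e.

Let $\chi:=1-\psi(16\,\cdot)$. By $(\mathcal G_1)$, $(\mathcal G_2)$ and \eqref{harm},
\[
\pair{w_n}{\chi w_n}=\int h_n\chi w_n\to0=\pair G{\chi G}.
\]
The part of the double integral outside $\Pi_{1/32}$ converges by \eqref{dom}. On $\Pi_{1/32}$ write $D(\chi w_n)=\chi(x)Dw_n+w_n(y)D\chi$. There $w_n(y)D\chi\to G(y)D\chi$ in $L^p$ and $j(Dw_n)\rightharpoonup j(DG)$ in $L^{p'}$. Therefore
\[
\iint_{\Pi_{1/32}}\chi(x)|Dw_n|^p\to\iint_{\Pi_{1/32}}\chi(x)|DG|^p .
\]
By Scheff\'e's lemma, $|Dw_n|^p\to|DG|^p$ in $L^1(\Pi_{1/8})$. With \eqref{dom}, we can now pass to the limit in \eqref{Qren}.
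\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.green}]
It remains to show that $Q_Y(G)<0$. Fix $0\le h\in C_c^\infty(B_1)$ with $\int h=m$. For real $k\ge8$ let $h^k:=k^Nh(k\,\cdot)$, and let $W_k\in E(\cO)$ solve $\cL W_k=h^k$ in $\cO$. By Proposition~\ref{P.wolff}, $0\le W_k\le C\cS_k(\W h)\le C\Gamma$. So Lemma~\ref{L.conv} gives $Q_Y(W_k)\to Q_Y(G)$ as $k\to\infty$.

Choose $t_0>1$ with $\cO\subset t_0\cO$. For $t\in[1,t_0]$ set
\[
\cF_k(t):=\min_{w\in E(t\cO)}\Big\{\frac1p[w]^p-\int h^kw\Big\}.
\]
By \eqref{scale}, the minimizer is $W_{k,t}:=\cS_{1/t}W_{kt}$. For small $|\tau|$, the map $\id+\tau Y_t$ sends $t\cO$ onto $(1+\tau)t\cO$ and is the identity on the support of $h^k$. Hence \eqref{taylor} and \eqref{scale} give
\[
\cF_k((1+\tau)t)\le\cF_k(t)+\tau t^{-b}Q_Y(W_{kt})+C(k)\tau^2 .
\]
Since $\tau$ may have either sign, $\cF_k$ is Lipschitz and $\cF_k'(t)=t^{-b-1}Q_Y(W_{kt})$ a.e. Testing the equation of $W_{k,t_0}$ with $W_k-W_{k,t_0}\in E(t_0\cO)$, we get
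\[
-\int_1^{t_0}t^{-b-1}Q_Y(W_{kt})\dd t=\cF_k(1)-\cF_k(t_0)=\iint\mathcal B(DW_k,DW_{k,t_0}),
\]
where
\begin{equation}\label{breg}
\mathcal B(\xi,\xi_0):=\tfrac1p|\xi|^p-\tfrac1p|\xi_0|^p-j(\xi_0)(\xi-\xi_0)
\end{equation}
is nonnegative and vanishes only for $\xi=\xi_0$. By Fatou's lemma along a subsequence,
\[
-Q_Y(G)\int_1^{t_0}t^{-b-1}\dd t\ge\iint\mathcal B\big(DG,D(\cS_{1/t_0}G)\big).
\]
If the right-hand side vanished, then $G=\cS_{1/t_0}G$, because both functions decay at infinity. Iterating this identity and using Lemma~\ref{L.uniq}, we would find that $G$ is a positive multiple of $\Gamma$. This is impossible, as $G=0$ outside $\cO$.
\end{proof}

\section{The non-concentration principle for stationary solutions}\label{S.nc}

\subsection{Statement of the non-concentration principle}
For $\lambda\ge0$ set
\[
f_\lambda(t):=t_+^{q-1}-\lambda t_+^{r-1},\qquad F_\lambda(t):=\tfrac1qt_+^q-\tfrac\lambda rt_+^r .
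\]
Let $\cO$ be admissible. A \emph{stationary solution in $\cO$} is a function $0\le u\in E(\cO)\cap L^r$, $u\ne0$, such that for some $\lambda\ge0$ the following conditions hold.
\begin{itemize}
\item[$(\mathcal S_1)$] $\cL u=f_\lambda(u)$ in $\cO$.
\item[$(\mathcal S_2)$] $Q_X(u)=\int F_\lambda(u)\Div X$ for all $X\in C_c^\infty(\cO,\R^N)$.
\end{itemize}
We do not claim that $(\mathcal S_1)$ implies $(\mathcal S_2)$. The deformation in Section~\ref{S.app} will supply both.

\begin{theorem}\label{T.nc}
For every $m_0<2\Sigma$ there is $\eta_0>0$, independent of $\lambda$, such that every stationary solution $u$ in $\Omega$ with $\|u\|_q^q\le m_0$ satisfies $\|u\|_r\ge\eta_0$.
\end{theorem}

Concentration at the boundary is excluded by the following result.

\begin{theorem}\label{T.half}
There is no stationary solution in a half-space.
\end{theorem}

\subsection{An auxiliary lemma and proof of the non-concentration principle}

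\begin{lemma}\label{L.poh}
Let $v$ be a stationary solution in $\cO$. Then $v\le C(1+|x|)^{-b}$, and $(\mathcal S_1)$ may be tested with any element of $E(\cO)$. If $X$ is a smooth field with bounded gradient and support in $\cO$, then $(\mathcal S_2)$ holds for $X$, and
\begin{equation}\label{poh}
Q_{\id-X}(v)=\lambda\Big(\frac Nr-a\Big)\int v^r+\int F_\lambda(v)\Div(\id-X).
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from Propositions~\ref{P.wolff} and \ref{P.decay}. By \eqref{r} it gives $f_\lambda(v)\in L^1\cap L^\infty$, so $(\mathcal S_1)$ extends by density. The fields $\psi(\cdot/R)X$, $R\ge1$, have uniformly bounded gradients, so $(\mathcal S_2)$ extends by dominated convergence. Finally, $Q_{\id}(v)=a[v]^p=a\int(v^q-\lambda v^r)$. Subtracting $(\mathcal S_2)$ and using $a=N/q$ gives \eqref{poh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.half}]
Suppose that $v$ is a stationary solution in $\{x_N>0\}$. For $h>0$ set
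\[
e(h):=\iint_{\{x_N<h,\ y_N<h\}}|Dv|^p .
\]
Integrating over $\{y_N<0\}$, we see that
\begin{equation}\label{hardy}
\int_{\{0<x_N<h\}}v^px_N^{-sp}\dd x\le Ce(h).
\end{equation}
As $v$ is bounded and $r>p$, we have $|f_\lambda(v)|\le Cv^{p-1}$, $|F_\lambda(v)|\le Cv^p$, and $\cL v+Cv^{p-1}\ge v^{q-1}$ in the half-space. Apply Proposition~\ref{P.hopf} in a smooth bounded subdomain containing a large half-ball. It gives $v\ge cx_N^s$ in a half-ball centered at $0$. Hence
\begin{equation}\label{lower}
e(h)\ge ch\quad\text{for small }h .
\end{equation}

Take a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$, $\zeta=0$ on $[2,\infty)$ and $|\zeta'|\le2$. For $0<\tau\le\frac14$ put
\[
X:=h\zeta(x_N/h)e_N,\qquad \tilde v:=v\circ(\id+\tau X)^{-1}.
\]
Then $\tilde v=0$ for $x_N<\tau h$ and $\tilde v=v$ for $x_N\ge2h$. In \eqref{breg} we have $\mathcal B(0,\xi_0)=|\xi_0|^p/p'$. So testing $(\mathcal S_1)$ with $\tilde v-v$ and using \eqref{hardy} gives
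\begin{equation}\label{below}
\tfrac1p[\tilde v]^p-\tfrac1p[v]^p\ge\tfrac1{p'}e(\tau h)+\int f_\lambda(v)(\tilde v-v)\ge\tfrac1{p'}e(\tau h)-Ch^{sp}e(2h).
\end{equation}

We next bound the left-hand side from above. The field $X$ differs by a constant from a field supported in $\{x_N\ge h\}$. So $(\mathcal S_2)$ holds for $X$, and $|Q_X(v)|\le Ch^{sp}e(2h)$. The weight in \eqref{change} equals
\[
(1+\tau\alpha)(1+\tau\beta)\Big|\frac{x-y}{|x-y|}+\tau\gamma e_N\Big|^{-N-sp},
\]
where $\alpha:=\zeta'(x_N/h)$, $\beta:=\zeta'(y_N/h)$ and $\gamma:=h(\zeta(x_N/h)-\zeta(y_N/h))/|x-y|$. Its second derivative in $\tau$ is bounded by $C\omega$, where
\[
\omega:=|\alpha\beta|+(|\alpha|+|\beta|)|\gamma|+\gamma^2 .
\]
The function $\omega$ is bounded and vanishes if $x_N,y_N\ge2h$. The set $\{x_N,y_N<4h\}$ contributes at most $Ce(4h)$ to $\iint|Dv|^p\omega$. By symmetry, it remains to consider $x_N<2h$ and $y_N\ge4h$. There
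\[
\omega\le C\Big(\frac h{y_N}\mathbf 1_{\{h<x_N<2h\}}+\frac{h^2}{y_N^2}\Big),\qquad |Dv|^p\le\frac{v(x)^p+v(y)^p}{|x-y|^{N+sp}} .
\]
Integrate the term with $v(x)^p$ in $y$ and the term with $v(y)^p$ in $x$. This region then contributes at most
\[
Ch^{-sp}\int_{\{x_N<2h\}}v^p\dd x+C\int_{\{y_N\ge4h\}}\frac{h^2}{y_N^2}\,v^py_N^{-sp}\dd y .
\]
Using \eqref{hardy} on dyadic strips, Taylor's formula and \eqref{below}, we arrive at
\begin{equation}\label{iter}
e(\tau h)\le C\tau^2\sum_{i\ge0}4^{-i}e(2^ih)+Ch^{sp}e(2h),
\end{equation}
with $C$ independent of $h$ and $\tau$.

Since $e$ is bounded, $M(t):=\sup_{h\ge t}h^{-3/2}e(h)$ is finite. By \eqref{iter},
\[
(\tau h)^{-3/2}e(\tau h)\le C\big(\tau^{1/2}+h^{sp}\tau^{-3/2}\big)M(h).
\]
Fix $\tau$, and then $h_0$, so that the coefficient of $M(h)$ is at most $1$ for $h\le h_0$. Then $M(t)\le M(t/\tau)$ for $t\le\tau^2h_0$, so $M$ is bounded. Thus $e(h)\le Ch^{3/2}$, which contradicts \eqref{lower}.
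\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.nc}]
Suppose that $u_n$ are stationary solutions in $\Omega$ with $\|u_n\|_q^q\le m_0$ and $\|u_n\|_r\to0$. We pass to subsequences freely.

\smallskip\noindent\textbf{Step 1: There is exactly one profile.}
By \eqref{mass}, $\|u_n\|_q^q\ge\Sigma$. Choose $x_n$ and $\delta_n$ such that $v_n:=\delta_n^au_n(x_n+\delta_n\cdot)$ satisfies
\[
\sup_y\int_{B_1(y)}v_n^q=\int_{B_1}v_n^q=\frac\Sigma2 .
\]
Then $v_n$ is a stationary solution in $\Omega_n:=(\Omega-x_n)/\delta_n$, with some parameter $\lambda_n\ge0$, and
\begin{equation}\label{nehari}
[v_n]^p+\lambda_n\|v_n\|_r^r=\|v_n\|_q^q\le m_0 .
\end{equation}
Let $v_n\rightharpoonup v$. Lemma~\ref{L.quant} applies, and the normalization rules out atoms. So $\int_{B_1}v^q=\Sigma/2$, and $\|v_n\|_r\ge c$. It follows from \eqref{nehari} that $\lambda_n\to\lambda\in[0,\infty)$. Since $\|u_n\|_r^r=\delta_n^{N-ar}\|v_n\|_r^r$, we also have $\delta_n\to0$.

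As $\Omega_n$ meets $B_1$, we have $\Omega_n\to\Omega_\infty$, which is a half-space or $\R^N$. Moreover $v\in E(\Omega_\infty)$ and $\cL v=f_\lambda(v)\le v^{q-1}$ in $\Omega_\infty$. Hence $\|v\|_q^q\ge\Sigma$ by \eqref{mass}. This gives $\nu_\infty\le m_0-\Sigma<\Sigma$, so $\nu_\infty=0$ by Lemma~\ref{L.quant}. Thus $v_n\to v$ in $L^q$.

\smallskip\noindent\textbf{Step 2: The profile is entire and $\lambda=0$.}
Along a subsequence, $\bar v:=\sup_nv_n\in L^q$. Proposition~\ref{P.wolff} gives $v_n\le C\W(\bar v^{q-1})$ for all $n$, so $\bar v\le C\W(\bar v^{q-1})$. By Proposition~\ref{P.decay},
\begin{equation}\label{unif}
v_n\le C(1+|x|)^{-b}\quad\text{for all }n .
\end{equation}
Dominated convergence in \eqref{nehari} gives $[v_n]^p\to\int f_\lambda(v)v=[v]^p$. So $v_n\to v$ in $\cD$, and $v$ is a stationary solution in $\Omega_\infty$. By Theorem~\ref{T.half}, $\Omega_\infty=\R^N$. Then \eqref{poh} with $X=\id$ gives $\lambda=0$, because $N/r>a$.

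\smallskip\noindent\textbf{Step 3: The contradiction.}
By Step 2, $k_n:=\dist(0,\R^N\setminus\Omega_n)\to\infty$. The domains $\cO_n:=\Omega_n/k_n\supset B_1$ converge to a half-space or to a translated and dilated copy of $\Omega$. Set
\[
w_n:=\cS_{k_n}v_n,\qquad h_n:=k_n^Nf_{\lambda_n}(v_n(k_n\,\cdot)).
\]
Recall that $b(r-1)>N$. By \eqref{unif}, conditions $(\mathcal G_1)$ and $(\mathcal G_2)$ hold with $m=\int v^{q-1}>0$. So $\lim Q_Y(w_n)<0$ by Theorem~\ref{T.green}.

On the other hand, $\id-Y_{k_n}$ has compact support in $\Omega_n$. By \eqref{scale}, \eqref{poh} and \eqref{unif},
\[
Q_Y(w_n)=k_n^bQ_{Y_{k_n}}(v_n)\ge-Ck_n^b\int_{B_{k_n/4}^c}|x|^{-br}\dd x=-Ck_n^{N-b(r-1)}\to0 .
\]
This contradiction proves the theorem.
\end{proof}

\section{Application}\label{S.app}

\subsection{The existence of solutions}
A solution of \eqref{eq} is a function $u\in E(\Omega)$, positive in $\Omega$, with $\cL u=u^{q-1}$ in $\Omega$. Recall that $\Omega$ is a smooth bounded domain, $N\ge2$, $s\in(0,1)$ and $1<p<N/s$.

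\begin{theorem}\label{T.coron}
There is $\Lambda=\Lambda(N,s,p)>1$ with the following property. If
\[
\{R_1\le|x-x_0|\le R_2\}\subset\Omega,\qquad B_{R_1}(x_0)\not\subset\Omega,\qquad R_2/R_1\ge\Lambda,
\]
then problem \eqref{eq} has a solution $u$ with $[u]^p<2\Sigma$.
\end{theorem}

\begin{theorem}\label{T.brezis}
Assume that
\begin{itemize}
\item[$(\mathcal P)$] $p(N+sp)\le2N$.
\end{itemize}
If $\Omega$ is not contractible, then problem \eqref{eq} has a solution $u$ with $[u]^p<2\Sigma$.
\end{theorem}

\begin{example}\rm
Condition $(\mathcal P)$ means that $p<2$ and $s\le N(2-p)/p^2$. For $N=5$ and $1<p\le\frac32$ it holds for all $s\in(0,1)$. Let $\Omega\subset\R^5$ be a smooth regular neighborhood of a two-dimensional spine of the punctured Poincar\'e homology sphere. All reduced homology groups of $\Omega$ vanish, so the hypothesis of \cite{BC} fails. But $\pi_1(\Omega)$ is nontrivial, and Theorem~\ref{T.brezis} applies.
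\end{example}

\subsection{A topological criterion}
For $u\in\cD$ with $u_+\ne0$ let $J(u):=[u]^p/\|u_+\|_q^p\ge S$. Set
\[
c_*:=2^{sp/N}S,\qquad \mathcal U:=\{u\in E(\Omega):\ u_+\ne0,\ J(u)<c_*\}.
\]

\begin{lemma}\label{L.top}
Let $V\subset\Omega$ be compact and not contractible in $\Omega$, with $V+B_R\subset\Omega$. Let $0\le\varphi\in E(B_R)$. Suppose that $x\mapsto\varphi(\cdot-x)$ maps $V$ into $\mathcal U$ and is homotopic in $\mathcal U$ to a constant map. Then \eqref{eq} has a solution $u$ with $[u]^p<2\Sigma$.
\end{lemma}

\begin{proof}
Suppose that there is no such solution. Let $c_1<c_*$ be the maximum of $J$ along the homotopy. Fix $\kappa>0$ with $m_0:=((1+\kappa)c_1)^{N/(sp)}<2\Sigma$. Define
\[
g(u):=\|u_+\|_r^p/\|u_+\|_q^p,\qquad H:=Jg^\kappa,
\]
and, for $\eta>0$,
\[
Z:=\{u\in E(\Omega):\|u_+\|_q=1,\ J(u)\le c_1\},\qquad Z_0:=\{u\in Z:H(u)\le2\eta\}.
\]
On $Z_0$ we have $\|u_+\|_r\le(2\eta/S)^{1/(p\kappa)}$. We take $\eta$ so small that
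\begin{equation}\label{small}
m_0^{1/q}(2\eta/S)^{1/(p\kappa)}<\eta_0,
\end{equation}
with $\eta_0$ from Theorem~\ref{T.nc}.

\smallskip\noindent\textbf{Step 1: A center for functions in $Z_0$.}
Fix $\rho>0$ such that the inclusion of $\Omega$ in $\Omega^+:=\{\dist(\cdot,\Omega)<4\rho\}$ is a homotopy equivalence. Set
\[
\omega_u(x):=\Big(\int_{B_\rho(x)}u_+^q-\frac12\Big)_+ .
\]
We claim that $\omega_u\not\equiv0$ for all $u\in Z_0$ if $\eta$ is small enough. Otherwise there are $u_n\in Z$ with $(u_n)_+\rightharpoonup0$ and $\omega_{u_n}\equiv0$. Proposition~\ref{P.ccp}, applied to $(u_n)_+$, gives $\sum\nu_i=1$ and $\nu_i\le\frac12$. Then $c_1\ge S\sum\nu_i^{p/q}\ge2^{1-p/q}S=c_*$, which is false.

Fix such an $\eta$. The generalized barycenter (cf.\ \cite{BW})
\[
\beta(u):=\int x\,\omega_u(x)\dd x\Big/\int\omega_u(x)\dd x
\]
is continuous on $Z_0$. The set $\{\omega_u>0\}$ has diameter at most $2\rho$ and lies within distance $\rho$ of $\Omega$. So $\beta(Z_0)\subset\Omega^+$.

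\smallskip\noindent\textbf{Step 2: A lower bound for the slope.}
We vary the function and the independent variable together, in the spirit of \cite{Je}. Let $\mathcal Y:=E(\Omega)\times C_c^\infty(\Omega,\R^N)$, with norm $\|(\phi,X)\|:=[\phi]+\|\nabla X\|_\infty$. For $u\in Z$ and small $y=(\phi,X)$, let $u^y$ be the positive multiple of $(u+\phi)\circ(\id+X)^{-1}$ with $\|(u^y)_+\|_q=1$. The map $(u,y)\mapsto u^y$ is continuous into $L^q$, and $[u^y]$ is continuous by \eqref{change}. By uniform convexity, the map is continuous into $E(\Omega)$.

The functionals $[u]^p$, $\|u_+\|_q^q$ and $\|u_+\|_r^r$ are uniformly differentiable on bounded sets. So \eqref{taylor} gives
\begin{equation}\label{expand}
\tfrac1p\log(Jg^\theta)(u^{\tau y})=\tfrac1p\log(Jg^\theta)(u)+\tau\ell_{u,\theta}(y)+o(\tau),
\end{equation}
uniformly for $u\in Z$ with $H(u)\ge\eta$, $\|y\|\le1$ and $\theta\in[0,\kappa]$. Here
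\begin{align*}
\ell_{u,\theta}(\phi,X):={}&\frac{\pair u\phi+Q_X(u)}{J(u)}-(1+\theta)\int\Big(u_+^{q-1}\phi+\frac{u_+^q}q\Div X\Big)\\
&+\frac\theta{\|u_+\|_r^r}\int\Big(u_+^{r-1}\phi+\frac{u_+^r}r\Div X\Big).
\end{align*}
We claim that there is $\sigma>0$ such that $\|\ell_{u,\theta}\|_{\mathcal Y^*}\ge2\sigma$ whenever $u\in Z$ and
\begin{equation}\label{cases}
\text{either}\quad H(u)>2\eta,\ \theta=0,\qquad\text{or}\quad\eta\le H(u)\le2\eta,\ \theta\in[0,\kappa].
\end{equation}

Otherwise $\ell_{u_n,\theta_n}\to0$ along a sequence satisfying one fixed alternative in \eqref{cases}. Put
\[
t_n:=\big((1+\theta_n)J(u_n)\big)^{\frac1{q-p}},\qquad v_n:=t_nu_n,\qquad \lambda_n:=\frac{\theta_nJ(u_n)t_n^{p-r}}{\|(u_n)_+\|_r^r}.
\]
Then $\|(v_n)_+\|_q^q=t_n^q\le m_0$, and for every $X\in C_c^\infty(\Omega,\R^N)$,
\[
\cL v_n-f_{\lambda_n}(v_n)\to0\ \text{ in }E(\Omega)^*,\qquad Q_X(v_n)-\int F_{\lambda_n}(v_n)\Div X\to0 .
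\]
Since $H(u_n)\ge\eta$, the norms $\|(u_n)_+\|_r$ are bounded below. So along a subsequence $\lambda_n\to\lambda\in[0,\infty)$ and $v_n\rightharpoonup v\ne0$. Testing with the negative parts shows that they tend to $0$ in $E(\Omega)$. Hence $v\ge0$ and $\cL v=f_\lambda(v)$ in $\Omega$, and $\|v\|_q^q\ge\Sigma$ by \eqref{mass}.

As $m_0<2\Sigma$, Lemma~\ref{L.quant} gives $v_n\to v$ in $L^q$. Then $[v_n]^p\to\int f_\lambda(v)v=[v]^p$, so $v_n\to v$ in $E(\Omega)$. Thus $v$ is a stationary solution with $\|v\|_q^q\le m_0$.

In the first alternative of \eqref{cases}, $\lambda=0$. Then $v$ is bounded by Lemma~\ref{L.poh} and positive by Proposition~\ref{P.hopf}. So it solves \eqref{eq} with $[v]^p\le m_0$, contrary to our assumption. In the second alternative, $\|v\|_r<\eta_0$ by \eqref{small}, contrary to Theorem~\ref{T.nc}. The claim follows.

\smallskip\noindent\textbf{Step 3: The deformation.}
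For each $u\in Z$ with $H(u)\ge\eta$ there is $y$ in the unit ball of $\mathcal Y$ such that
\[
\ell_{u,0}(y)<-\sigma,\qquad\text{and also}\quad\ell_{u,\kappa}(y)<-\sigma\ \text{ if }H(u)\le2\eta .
\]
For $H(u)>2\eta$ this is Step 2. Suppose it fails for some $u$ with $H(u)\le2\eta$. Separate the image of the unit ball under $(\ell_{u,0},\ell_{u,\kappa})$ from $(-\infty,-\sigma)^2$ in $\R^2$. Since $\ell_{u,\theta}$ is affine in $\theta$, this gives $\theta\in[0,\kappa]$ with $\|\ell_{u,\theta}\|\le\sigma$, contrary to Step 2.

For fixed $y$ these inequalities are open conditions on $u$. So a partition of unity gives a continuous choice $y(u)$. Let $\chi(u):=\min\{1,(H(u)/\eta-1)_+\}$ and
\[
T_t(u):=u^{t\tau\chi(u)y(u)}\qquad(u\in Z,\ 0\le t\le1),
\]
with $T_t(u):=u$ if $H(u)\le\eta$. By \eqref{expand} we can fix $\tau>0$ so small that $T_t(Z)\subset Z$, $T_t(Z_0)\subset Z_0$, and
\[
\log J(T_1u)\le\log J(u)-\sigma\tau/2\quad\text{for }u\in Z\setminus Z_0 .
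\]
Since $S\le J\le c_1$ on $Z$, some iterate $T_1^k$ maps $Z$ into $Z_0$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
For $\delta\in(0,1]$ and $x\in V$, let $\pi_\delta(x)\in Z$ be the normalization of $\varphi((\cdot-x)/\delta)$. The map $\pi_\delta$ is homotopic in $Z$ to $\pi_1$, and hence to a constant. For small $\delta$ it takes values in $Z_0$, and $|\beta(\pi_\delta(x))-x|\le2\rho$. So $\beta\circ\pi_\delta$ is homotopic in $\Omega^+$ to the inclusion of $V$.

By Step 3, $\pi_\delta$ is homotopic in $Z_0$ to $T_1^k\circ\pi_\delta$, and the latter is homotopic in $Z_0$ to a constant. Composing with $\beta$, we find that $V$ is contractible in $\Omega^+$, and hence in $\Omega$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{T.coron} and \ref{T.brezis}}

\begin{proof}[Proof of Theorem~\ref{T.coron}]
By translation and dilation we may assume $x_0=0$, $R_2=4$ and $R_1=\e\le4/\Lambda\le\frac12$. The sphere $V:=\partial B_2$ is not contractible in $\Omega$, and $V+B_1\subset\Omega$. Fix $0\le\varphi\in C_c^\infty(B_1)$ with $J(\varphi)<c_*$. For $t\in[0,1]$ and $x\in V$ set
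\[
u_{t,x}:=\big(1-\psi(\cdot/\e)\big)\,\varphi(\cdot-(1-t)x)\in E(\Omega).
\]
Then $u_{0,x}=\varphi(\cdot-x)$, and $u_{1,x}$ does not depend on $x$. The difference $u_{t,x}-\varphi(\cdot-(1-t)x)$ is supported in $B_{2\e}$ and has Lipschitz constant at most $C/\e$. So its seminorm is at most $C\e^a$. Hence $u_{t,x}\in\mathcal U$ if $\Lambda=\Lambda(N,s,p)$ is large, and Lemma~\ref{L.top} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.brezis}]
Fix $R>0$ so small that $V:=\{x\in\Omega:\dist(x,\partial\Omega)\ge2R\}$ is a deformation retract of $\Omega$. Then $V$ is not contractible in $\Omega$. Let $U_\delta:=\delta^{-a}U(\cdot/\delta)$, which is comparable to $\delta^{b/p}(\delta+|x|)^{-b}$ by Proposition~\ref{P.U}. Put $\varphi:=(U_\delta-U_\delta(R))_+\in E(B_R)$. Since $\int U_\delta^{q-1}=C\delta^a$ and $a+b/p=b$,
\begin{equation}\label{loss}
[\varphi]^p\le S,\qquad\|\varphi\|_q^q\ge1-qU_\delta(R)\int U_\delta^{q-1}\ge1-C\delta^b .
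\end{equation}

Fix $x_0\in V$. For $x\in V$ and $t\in[0,1]$ define
\[
u_1:=(1-t)^{1/p}\varphi(\cdot-x),\qquad u_2:=t^{1/p}\varphi(\cdot-x_0),\qquad u:=(u_1^p+u_2^p)^{1/p}.
\]
This is the path of hidden convexity (see \cite{BF}). The triangle inequality for the $\ell^p$ norm on $\R^2$ gives
\begin{equation}\label{hidden}
|Du|^p\le|Du_1|^p+|Du_2|^p .
\end{equation}
Moreover, $(\xi_1^p+\xi_2^p)^{1/p}$ is nondecreasing and $1$-Lipschitz in each variable $\xi_i\ge0$. Hence
\begin{equation}\label{gain}
|Du|^p\le\max\{|Du_1|^p,|Du_2|^p\}\quad\text{wherever }Du_1\,Du_2\le0 .
\end{equation}
By \eqref{hidden} and generalized dominated convergence, $(t,x)\mapsto u$ is continuous into $E(\Omega)$. It joins $x\mapsto\varphi(\cdot-x)$ to a constant map. By Lemma~\ref{L.top}, it suffices to prove that $J(u)<c_*$ for all $t$ and $x$ when $\delta$ is small. From \eqref{loss} and \eqref{hidden},
\begin{equation}\label{basic}
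[u]^p\le S,\qquad\|u\|_q^q\ge\big((1-t)^{q/p}+t^{q/p}\big)\|\varphi\|_q^q\ge2^{1-q/p}(1-C\delta^b).
\end{equation}
Note that $c_*=S\,(2^{1-q/p})^{-p/q}$.

Let $d:=|x-x_0|\le\operatorname{diam}\Omega$. For $d>0$ we have $U_\delta(R)+U_\delta(d/2)\le C\delta^{b/p}d^{-b}$. So we can fix $\e\in(0,\frac14)$, independent of $\delta$ and $d$, such that
\begin{equation}\label{sep}
U_\delta(\varrho)-U_\delta(R)-U_\delta(d/2)\ge c\,\delta^{b/p}\varrho^{-b}\quad\text{for }\delta\le\varrho\le\e d .
\end{equation}
We distinguish three cases.

\smallskip\noindent\textbf{Case 1:} $t\notin[\frac14,\frac34]$.
Then $(1-t)^{q/p}+t^{q/p}\ge2^{1-q/p}+c$, and \eqref{basic} gives $J(u)<c_*$ for small $\delta$.

\smallskip\noindent\textbf{Case 2:} $t\in[\frac14,\frac34]$ and $\e d\le2\delta$.
For small $\delta$ we have $u_1,u_2\ge c\delta^{-a}$ on $B_\delta(x)$. So the nonnegative function $u^q-u_1^q-u_2^q$ is at least $c\delta^{-N}$ there. This adds a fixed positive constant to the lower bound for $\|u\|_q^q$ in \eqref{basic}. Again $J(u)<c_*$ for small $\delta$.

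\smallskip\noindent\textbf{Case 3:} $t\in[\frac14,\frac34]$ and $\e d>2\delta$.
Let $\varrho=2^i\delta\le\e d$ with an integer $i\ge0$. For $y\in B_\varrho(x)\setminus B_{\varrho/2}(x)$ and $z\in B_\varrho(x_0)$ we have $|y-z|\le2d$, and by \eqref{sep},
\[
u_1(y)-u_1(z)\ge c\,\delta^{b/p}\varrho^{-b},\qquad u_2(z)-u_2(y)\ge c\,\delta^{b/p}\varrho^{-b}.
\]
These sets of pairs are disjoint for different $i$. Using \eqref{gain} on them and \eqref{hidden} elsewhere, we obtain
\[
[u]^p\le S-c\,\delta^bd^{-N-sp}\sum_{i\ge0,\ 2^i\delta\le\e d}(2^i\delta)^{2N-bp}.
\]
Condition $(\mathcal P)$ is equivalent to $bp\ge2N$. So each term of the sum is bounded below, and the sum is at least $c\log(\e d/\delta)$. Considering $d\le\sqrt\delta$ and $d>\sqrt\delta$ separately, we find that $d^{-N-sp}\log(\e d/\delta)\ge c\log(1/\delta)$ for small $\delta$. With \eqref{basic}, this gives
\[
J(u)\le2^{sp/N}\big(S-c\,\delta^b\log(1/\delta)\big)(1+C\delta^b)<c_*
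\]
for small $\delta$. All the constants are independent of $t$ and $x$, so the theorem follows.
\end{proof}

\appendix
\section{An auxiliary result}

The following estimate was used in Section~\ref{S.nc}. Its first step is a regularity lifting argument of the kind used in \cite{MCL}.

\begin{proposition}\label{P.decay}
If $0\le v\in L^q(\R^N)$ and $v\le C_0\W(v^{q-1})$ a.e., then $v\le C(1+|x|)^{-b}$ a.e., with $C$ depending on $v$.
\end{proposition}

\begin{proof}
For $f\ge0$ we have $t^{sp-N}\int_{B_t(x)}f\le C\min\{t^{sp}\mathcal Mf(x),\,t^{sp-N/m}\|f\|_m\}$, where $\mathcal M$ is the maximal operator. Splitting the integral that defines $\W f$, we get
\begin{align}
\|\W f\|_\sigma^{p-1}&\le C\|f\|_m&&\text{if }1<m<\tfrac N{sp},\ \ \tfrac{p-1}\sigma=\tfrac1m-\tfrac{sp}N,\label{W1}\\
\|\W f\|_\infty^{p-1}&\le C(\|f\|_{m_1}+\|f\|_{m_2})&&\text{if }1\le m_1<\tfrac N{sp}<m_2 .\label{W2}
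\end{align}
Also $\W(f_1+f_2)\le C(p)(\W f_1+\W f_2)$.

Fix $\sigma\in(N/b,\infty)$. Let $P:=v^{q-p}\in L^{N/(sp)}$ and
\[
P_R:=P\,\mathbf 1_{\{|x|>R\}\cup\{v>R\}},\qquad T\phi:=\W(P_R\phi^{p-1})\quad(\phi\ge0).
\]
The operator $T$ is monotone, and $T(\phi_1+\phi_2)\le A(T\phi_1+T\phi_2)$ with $A=A(p)$. The function $(P-P_R)v^{p-1}$ is bounded and has compact support. Hence
\[
v\le C_1Tv+z,\qquad z:=C(R)(1+|x|)^{-b}\in L^\sigma,
\]
with $C_1$ independent of $R$. By \eqref{W1} and H\"older's inequality, we can fix $R$ so large that $\|AC_1T\phi\|\le\frac12\|\phi\|$ in both $L^q$ and $L^\sigma$. Define
\[
\alpha_0:=v,\quad\beta_0:=0,\qquad\alpha_{k+1}:=AC_1T\alpha_k,\quad\beta_{k+1}:=AC_1T\beta_k+z .
\]
By induction, $v\le\alpha_k+\beta_k$, $\|\alpha_k\|_q\le2^{-k}\|v\|_q$ and $\|\beta_k\|_\sigma\le2\|z\|_\sigma$. Fatou's lemma gives $v\in L^\sigma$.

Since $q-1>N/b$, we now have $v^{q-1}\in L^m$ for all $m\in[1,\infty)$. So $v$ is bounded by \eqref{W2}. Moreover $P\in L^m$ for all $m$ near $N/(sp)$, so $\|\W(P\mathbf 1_{B_\rho^c})\|_\infty\to0$ as $\rho\to\infty$. Let $M(\rho):=\|v\|_{L^\infty(B_\rho^c)}$. Splitting $v^{q-1}$ into its parts inside and outside $B_\rho$, we obtain for large $\rho$
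\[
M(2\rho)\le C\rho^{-b}+CM(\rho)\|\W(P\mathbf 1_{B_\rho^c})\|_\infty\le C\rho^{-b}+2^{-b-1}M(\rho).
\]
Iterating this inequality shows that $\rho^bM(\rho)$ is bounded.
\end{proof}

\end{document}
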